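\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\ext}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[One-variate perturbations of the hyperbolic paraboloid]
{A short proof of a Fourier restriction theorem for one-variate
perturbations of the hyperbolic paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buschenhenke, M\"uller and Vargas proved $L^q\to L^r$ Fourier extension
estimates, $r>10/3$, $1/q'>2/r$, for the surfaces $z=xy+h(y)$, where $h$ is of
finite type, or flat with monotonic third derivative. We give a short proof,
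valid for every smooth $h$, which uses the classical bilinear estimate at one
fixed scale. The main observation is that a set without transversal pairs lies
in a few horizontal strips, or else lies in a few vertical strips and forces $h$
to be so small that these can be rescaled. No decomposition according to the
size of $h'''$, no new wave packet analysis and no $\varepsilon$-removal step
are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The purpose of this article is to give a short proof of the main theorem of
S.~Buschenhenke, D.~M\"uller and A.~Vargas in \cite{bmvflat}, on Fourier
restriction to certain surfaces of negative curvature in $\R^3$.

For the saddle $z=xy$, S.~Lee \cite{lee} and A.~Vargas \cite{v} obtained $L^r$
extension estimates for $r>10/3$ by the bilinear method of Wolff \cite{w} and Tao
\cite{t}. Their passage from bilinear to linear estimates relies on the
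invariance of the saddle under separate dilations of $x$ and $y$, which a
perturbation destroys. Buschenhenke, M\"uller and Vargas recovered the same
range for $z=xy+h(y)$, first for $h(y)=y^3/3$ \cite{bmvcubic}, then for $h$ of
finite type \cite{bmvfinite}, and then for flat $h$ with monotonic $h'''$
\cite{bmvflat}. General smooth surfaces of negative curvature were later treated
for $r>13/4$ by polynomial partitioning in \cite{bmvsmooth} and \cite{go}, and
for $r>22/7$ by Guo, Liu and Xi \cite{glx}, who build on the decoupling and
incidence arguments of Demeter and Wu \cite{dw}. For estimates on the scaling
line, see Craig and Stovall \cite{cs}.

\medskip

Let $h$ be a smooth real-valued function on a compact interval $I$, let $\Om$ be
a bounded measurable subset of $\R\times I$, and consider the graph
\begin{equation}\label{surface}
S:=\{(x,y,\phi(x,y)):(x,y)\in\Om\},\qquad \phi(x,y):=xy+h(y).
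\end{equation}
We work with the adjoint form of the restriction problem, that is, with the
Fourier extension operator
\begin{equation}\label{extdef}
\ext f(\xi):=\int f(x,y)\,e^{-i(\xi_1x+\xi_2y+\xi_3\phi(x,y))}\,dx\,dy,
\qquad \xi\in\R^3.
\end{equation}
We write $\ext_h$ when the dependence on $h$ matters. A bounded density, such as
that of the surface measure on $S$, can be absorbed into $f$ and is therefore
omitted.

\begin{thm}\label{mainresult}
Let $r>10/3$ and $1/q'>2/r$. For every surface \eqref{surface} there is a
constant $C=C(r,q,h,\Om)$ such that
$$
\|\ext f\|_{L^r(\R^3)}\le C\|f\|_{L^q(\Om)}\qquad\text{for all } f\in L^q(\Om).
$$
\end{thm}

This contains Theorem 1.1 of \cite{bmvflat}, with no hypothesis on the type of
$h$ or on $h'''$. The statement is also a special case of the results of
\cite{bmvsmooth}, \cite{go} and \cite{glx}, whose larger ranges of $r$ we do not
reach. What is new is the proof.

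Apart from textbook inequalities, we quote only the classical bilinear estimate
for two transversal patches (Theorem \ref{bilinear}), and we apply it only to
patches of one fixed size, with a fixed amount of transversality and bounded
derivatives. In this form it is the known starting point of the papers
\cite{bmvcubic,bmvfinite,bmvflat} (see \cite[Subsection 3.1]{bmvflat}). The work
in those papers concerns the pairs of patches for which transversality
degenerates. In the flat case this takes a decomposition according to the size
of $h'''$, a Whitney decomposition into curved boxes, a new bilinear theory with
slowly decaying wave packets, and a second Whitney decomposition with a
bootstrap argument. We shall not need bilinear estimates for degenerate pairs,
and all of these steps disappear.

\medskip

The idea is as follows. A horizontal strip of width $w$ can always be rescaled
to the unit square. Rescaling a vertical strip replaces $h$ by $h/w$, and this is
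the obstacle to an induction. However, if many points at different heights are
pairwise non-transversal, then $h''$ takes almost the same value at about half
of these heights. Provided that $h''(0)=0$ and that one high derivative $h^{(N)}$
is $O(w)$, Rolle's theorem shows that $h'',\dots,h^{(N)}$ are all $O(w)$. So
vertical strips occur only when they can be rescaled. The proviso is met by first
cutting the surface into $w^{-1/(N-1)}$ pieces, and for large $N$ this costs less
than the rescaling gains.

Several of these ideas have earlier sources. The splitting into a bilinear term
and a term handled by rescaling is due to Bourgain and Guth \cite{bg}. It was
adapted to the saddle by Cho and J.~Lee \cite{cl}, and combined with the bilinear
estimates for hyperbolic paraboloids by Barron \cite{ba}. Covering lemmas for
non-transversal caps on perturbed saddles appear in \cite{bmvpoly},
\cite[Lemma 4.3]{bmvsmooth} and \cite{go}, which are the closest precedents of
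Lemma \ref{geom}. The use of many derivatives to rescale thin rectangles at the
price of a small power comes from \cite[Section 2]{bmvsmooth}; compare also
\cite[Section 2]{go}. In \cite{bmvpoly,bmvsmooth} it suffices to have a curvature
condition at one of the two caps, whereas Theorem \ref{bilinear} requires it at
both. A combinatorial selection is used for this purpose in \cite{glx}. Our
contribution is the short form that the geometry takes in Sections \ref{small}
and \ref{geometry}, and an induction which yields the global estimate directly.

\bigskip

\noindent\textsc{Convention:}
We put $Q:=[0,1)^2$ and $f_E:=f\chi_E$. Points of the plane are written
$z=(x,y)$, $z'=(x',y')$, $z_j=(x_j,y_j)$, and $B(z,d)$ is the open disc of radius
$d$ about $z$. For functions of one variable, $\|\cdot\|_\infty$ is the supremum
norm on $[0,1]$. The constants implicit in $O(\cdot)$ and $\gtrsim$ are absolute.

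\section{A smallness criterion for one-variate functions}\label{small}

Let $N\ge10$ be an integer, and let $w$ be the reciprocal of a positive integer.
Both will be chosen in Section \ref{bilinlin}, depending only on $q$ and $r$. We
shall work with the two classes
\begin{align*}
\cH&:=\{h\in C^N([0,1],\R):\ \|h^{(k)}\|_\infty\le1\text{ for }2\le k\le N\},\\
\cH_w&:=\{h\in\cH:\ h''(0)=0,\ \|h^{(N)}\|_\infty\le w/2\}.
\end{align*}

\begin{lemma}\label{rolle}
Let $h\in\cH_w$ and $s\in\R$. Suppose that $|h''-s|\le w^N/N!$ at $N-2$ points of
$[0,1]$ whose mutual distances are at least $w$. Then $h/w\in\cH$.
\end{lemma}

\begin{proof}
Let $P$ be the polynomial of degree at most $N-3$ which agrees with $h''-s$ at
these points. By Lagrange's formula,
$$
\|P^{(k)}\|_\infty\le (N-2)!\,w^{3-N}\cdot\frac{w^N}{N!}\le\frac w2
\qquad\text{for all }k\ge0.
$$
The function $g:=h''-s-P$ has $N-2$ zeros. By Rolle's theorem each of
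$g,g',\dots,g^{(N-3)}$ vanishes somewhere in $[0,1]$, and therefore
$$
\|g\|_\infty\le\|g'\|_\infty\le\dots\le\|g^{(N-2)}\|_\infty
=\|h^{(N)}\|_\infty\le w/2.
$$
Hence $\|h^{(k)}\|_\infty\le w$ for $3\le k\le N$. Since $h''(0)=0$, the same
bound follows for $k=2$.
\end{proof}

\section{Sets on which transversality fails}\label{geometry}

\subsection{Transversal pairs of points}
For $h\in\cH$ and $z,z'\in Q$, put
$$
\tau(z,z'):=x'-x+h'(y')-h'(y)-\tfrac12h''(y)(y'-y).
$$
This is the function $\tau_z(z,z')$ of \cite[Subsection 3.1]{bmvflat}.

\begin{defn}
Two points $z,z'\in Q$ are called $\de$-transversal if
$$
|y'-y|\ge\de,\qquad|\tau(z,z')|\ge\de\qquad\text{and}\qquad|\tau(z',z)|\ge\de.
$$
\end{defn}

For any three points, the terms involving $x$ and $h'$ cancel in the following
combination, leaving
\begin{equation}\label{three}
\tau(z_0,z_2)-\tau(z_0,z_1)-\tau(z_1,z_2)
=\tfrac12\big(h''(y_1)-h''(y_0)\big)(y_2-y_1).
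\end{equation}

\subsection{The covering by strips}
By \emph{horizontal} and \emph{vertical strips} we shall mean the sets
$[0,1)\times J$ and $J\times[0,1)$, respectively, where $J=[jw,(j+1)w)$ and
$j=0,\dots,1/w-1$.

\begin{lemma}\label{geom}
Let $h\in\cH_w$ and $\de:=w^{N+1}/(6\,N!)$. If $Z\subset Q$ contains no
$\de$-transversal pair, then at least one of the following holds:
\begin{enumerate}
\item $Z$ meets at most $4N$ horizontal strips;
\item $Z$ meets at most $7$ vertical strips, and $h/w\in\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $z,z'\in Z$, draw an arrow $z\to z'$ if $|\tau(z,z')|<\de$. By
hypothesis, two points of $Z$ with $|y-y'|\ge w$ are joined by an arrow in at
least one direction.

Suppose that (i) fails. Using every second one of the horizontal strips which
meet $Z$, we find a set $Z_0\subset Z$ of $2N$ points whose $y$-coordinates differ
pairwise by at least $w$. There are at least $N(2N-1)$ arrows within $Z_0$, so
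for some $z_0\in Z_0$ the set $Z_1:=\{z\in Z_0:z_0\to z\}$ has at least $N$
elements. Any two points of $Z_1$ are joined. Hence for every $z_1\in Z_1$, with
at most one exception, there is a $z_2\in Z_1$ with $z_1\to z_2$. All three terms
on the left of \eqref{three} then have modulus less than $\de$, so that
$$
|h''(y_1)-h''(y_0)|\le 6\de/w=w^N/N!.
$$
Lemma \ref{rolle}, with $s=h''(y_0)$, shows that $h/w\in\cH$.

In particular $\|h''\|_\infty\le w$, so $|\tau(z,z')-(x'-x)|\le3w/2$ for all
$z,z'\in Q$. Points joined by an arrow thus satisfy $|x-x'|\le2w$. The lowest and
the highest point of $Z_0$ are joined to each other. Their heights differ by at
least $2w$, so every point of $Z$ is joined to one of them. The $x$-coordinates
of the points of $Z$ therefore lie in an interval of length $6w$, which gives
(ii).
\end{proof}

\section{The bilinear estimate for transversal pairs}\label{sec:bilinear}

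The following theorem is the standard bilinear estimate for general surfaces
(cf.\ \cite{t}, \cite{lee}). We take it from Candy \cite[Theorem 1.2]{ca}, where
the number of derivatives and the dependence of the constant are made explicit.

\begin{thm}\label{bilinear}
Let $p>5/3$ and $c,d,M>0$. Let $U_j=B(z_j,2d)\subset\R^2$, $j=1,2$, and let $\phi$
be a real $C^{10}$ function on $U_1\cup U_2$ whose derivatives of orders
$1,\dots,10$ are bounded by $M$. Denote its Hessian by $H\phi$. Assume that, for
$\{j,k\}=\{1,2\}$,
\begin{enumerate}
\item $|\nabla\phi(\zeta)-\nabla\phi(z)|\ge c$ and $\|H\phi(z)\|\ge c$ for all
$z\in U_j$, $\zeta\in U_k$;
\item whenever $z,z'\in U_j$ and $\zeta,\zeta',\zeta''\in U_k$ satisfy
$z+\zeta=z'+\zeta'$ and $\phi(z)+\phi(\zeta)=\phi(z')+\phi(\zeta')$, we have
\begin{equation}\label{wedge}
\big|\det\big(\nabla\phi(z')-\nabla\phi(z),\,
\nabla\phi(\zeta'')-\nabla\phi(z)\big)\big|\ge c\,|z'-z|.
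\end{equation}
\end{enumerate}
Then the operator \eqref{extdef} satisfies, for all $f_j\in L^2(B(z_j,d))$,
$$
\|\ext f_1\,\ext f_2\|_{L^p(\R^3)}\le C(p,c,d,M)\,\|f_1\|_2\|f_2\|_2.
$$
\end{thm}

To compare with \cite{ca}, take there $n=2$, $\Lambda_j=U_j$, $\Phi_j=\phi$, and
both Lebesgue exponents equal to $p\le2$. By (i) and the derivative bounds, the
quantities $\mathcal V_{max},\mathcal H_1,\mathcal H_2$ of that paper are bounded
above and below in terms of $c$ and $M$. Its assumption (A1) follows from (ii) and
the convexity of $U_j$, and (A2) holds for a small $\mathbf d_0<d$ depending on
$c,d,M$. Its support condition is met by cutting the $f_j$ into boundedly many
pieces of diameter at most $\mathbf d_0$. The case $p>2$ follows from $p=2$ and
the trivial $L^\infty$ bound.

\begin{cor}\label{bilcor}
Let $p>5/3$ and $0<\de<1$. There are $d=d(\de)>0$ and $C=C(p,\de)$ such that
$$
\|\ext_hf_1\,\ext_hf_2\|_{L^p(\R^3)}\le C\|f_1\|_2\|f_2\|_2
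$$
whenever $h\in\cH$, the points $z_1,z_2\in Q$ are $\de$-transversal, and
$f_j\in L^2(Q\cap B(z_j,d))$.
\end{cor}

\begin{proof}
Subtracting an affine function from $h$ changes neither $\tau$ nor the norm to be
estimated, so we may assume $h(0)=h'(0)=0$. Extend $h$ beyond $0$ and $1$ by its
Taylor polynomials of degree $10$ at these points. The derivatives of $\phi$ up to
order $10$ are then $O(1)$ on $[-1,2]^2$, and
$$
\nabla\phi(z)=\big(y,\,x+h'(y)\big),\qquad
H\phi(z)=\begin{pmatrix}0&1\\1&h''(y)\end{pmatrix}.
$$
Let $d$ be a sufficiently small absolute multiple of $\de^2$. Since
$|y_2-y_1|\ge\de$, condition (i) holds for any $c\le\de/2$.

In (ii) we may assume by symmetry that $j=1$. Put
$v=(v_1,v_2):=\nabla\phi(z_2)-\nabla\phi(z_1)$. The function
$$
t\mapsto\phi\big(z+t(z'-z)\big)+\phi\big(\zeta-t(z'-z)\big)
$$
takes the same value at $t=0$ and $t=1$. By Rolle's theorem, $z'-z$ is orthogonal
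to a vector $u=v+O(d)$. As $u\ne0$, this means
$z'-z=\pm|z'-z|\,|u|^{-1}(-u_2,u_1)$. Since $H\phi=H\phi(z_1)+O(d)$ on $U_1$, we
obtain
$$
\nabla\phi(z')-\nabla\phi(z)
=\pm\frac{|z'-z|}{|u|}\Big[\big(v_1,\,h''(y_1)v_1-v_2\big)+O(d)\Big].
$$
Moreover $\nabla\phi(\zeta'')-\nabla\phi(z)=v+O(d)$, and
$$
\det\big((v_1,\,h''(y_1)v_1-v_2),\,v\big)=2v_1v_2-h''(y_1)v_1^2
=2(y_2-y_1)\,\tau(z_1,z_2).
$$
This has modulus at least $2\de^2$, while $|u|=O(1)$. So the left-hand side of
\eqref{wedge} is $\gtrsim\de^2|z'-z|$, and Theorem \ref{bilinear} applies.
\end{proof}

\section{From bilinear to linear estimates and proof of Theorem
\ref{mainresult}}\label{bilinlin}

We first prove a uniform estimate, which involves only finitely many derivatives
of $h$.

\begin{thm}\label{uniform}
Let $10/3<r<\infty$ and $2\le q\le r$, and assume that $\alpha:=1/q'-2/r>0$. Let
$N\ge10$ satisfy $(N-1)\alpha>1$. Then
$$
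\|\ext_hf\|_{L^r(\R^3)}\le C(r,q,N)\,\|f\|_{L^q(Q)}
\qquad\text{for all }h\in\cH,\ f\in L^q(Q).
$$
\end{thm}

\subsection{The scaling transformation}
For $0<R\le\infty$ let $X_R:=\{\xi\in\R^3:|\xi_3|<R\}$, and let $A_R(h)$ be the
norm of $\ext_h:L^q(Q)\to L^r(X_R)$. It is non-decreasing in $R$. Consider an
affine map
$$
T(x,y):=(x_0+ax+cy,\ y_0+by),\qquad a,b>0,\quad c\in\R,
$$
where $h$ is defined on $[y_0,y_0+b]$. Up to an affine function, $\phi(T(x,y))$
equals $ab\,(xy+h_T(y))$, with
\begin{equation}\label{hT}
h_T(y):=\frac{h(y_0+by)}{ab}+\frac ca\,y^2.
\end{equation}
Thus $|\ext_hf(\xi)|=ab\,|\ext_{h_T}(f\circ T)(\tilde\xi)|$, where
$\xi\mapsto\tilde\xi$ is linear with determinant $(ab)^2$, and
$\tilde\xi_3=ab\,\xi_3$. Since $\|f\circ T\|_q=(ab)^{-1/q}\|f\|_q$, it follows that
\begin{equation}\label{scaling}
\|\ext_hf\|_{L^r(X_R)}\le(ab)^\alpha A_{abR}(h_T)\,\|f\|_q
\qquad\text{for }f\in L^q(T(Q)).
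\end{equation}

\subsection{Proof of Theorem \ref{uniform}}
Choose an integer $m\ge2$ so large that $w:=m^{1-N}$ satisfies
\begin{equation}\label{choice}
8Nm\,w^\alpha=8N\,m^{1-(N-1)\alpha}\le\tfrac12.
\end{equation}
Take $\de$ from Lemma \ref{geom} and $d=d(\de)$ from Corollary \ref{bilcor}, and
let $K\ge1/d$ be an integer multiple of $1/w$. These numbers depend only on $r,q$
and $N$. Fix $R<\infty$ and put
$$
A:=\sup_{h\in\cH}A_R(h),\qquad A':=\sup_{h\in\cH_w}A_R(h).
$$
Both are finite, by the Hausdorff--Young inequality in $(\xi_1,\xi_2)$ and
$r'\le q$. We shall prove that
\begin{equation}\label{two}
A\le mA'\qquad\text{and}\qquad A'\le8Nw^\alpha A+C,
\end{equation}
where $C$ depends only on $r,q$ and $N$. By \eqref{choice} this gives $A\le2mC$,
and the theorem follows on letting $R\to\infty$.

\medskip

\noindent\emph{The first inequality.}
Let $h\in\cH$, and cut $Q$ into $m$ rectangles $[0,1)\times[y_0,y_0+1/m)$. For
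each of them, define $T$ by
$$
x_0=-\tfrac12,\qquad a=2,\qquad b=\frac1m,\qquad c=-\frac{h''(y_0)}{2m}.
$$
Since $|c|\le1/4$, the rectangle is contained in $T(Q)$. By \eqref{hT} we have
$h_T''(0)=0$ and $\|h_T^{(k)}\|_\infty\le m^{1-k}/2$ for $3\le k\le N$, so that
$h_T\in\cH_w$. As $ab\le1$, estimate \eqref{scaling} and the triangle inequality
give $A\le mA'$.

\medskip

\noindent\emph{The second inequality.}
Let $h\in\cH_w$ and $f\in L^q(Q)$. Let $\cL$ consist of all horizontal strips,
together with all vertical strips if $h/w\in\cH$. Every $L\in\cL$ is of the form
$T(Q)$ with $c=0$, $ab=w$ and $h_T\in\cH$. Indeed, $h_T(y)=h(y_0+wy)/w$ for a
horizontal strip, and $h_T=h/w$ for a vertical one. Each point lies in at most
two strips, and $q\le r$, so \eqref{scaling} yields
\begin{equation}\label{narrow}
\Big\|\max_{L\in\cL}|\ext f_L|\Big\|_{L^r(X_R)}
\le w^\alpha A\Big(\sum_{L\in\cL}\|f_L\|_q^r\Big)^{1/r}
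\le2w^\alpha A\,\|f\|_q.
\end{equation}

Next, divide $Q$ into $K^2$ squares $\theta$ of side $1/K$. Every strip is a union
of such squares. Put
$$
G(\xi):=\max_{\theta,\theta'}|\ext f_\theta(\xi)\,\ext f_{\theta'}(\xi)|^{1/2},
$$
where the maximum is over the pairs with $\de$-transversal centers, and $G:=0$ if
there are none. There are at most $K^4$ pairs, so Corollary \ref{bilcor} with
$p=r/2$ gives
\begin{equation}\label{broad}
\|G\|_{L^r(\R^3)}\le C(r,\de,K)\|f\|_2\le C(r,\de,K)\|f\|_q.
\end{equation}

Given $\xi$, let $Z$ be the set of centers of the squares with
$|\ext f_\theta(\xi)|>G(\xi)$. By the definition of $G$, it contains no
$\de$-transversal pair. By Lemma \ref{geom}, these squares are covered by at most
$4N$ pairwise disjoint strips from $\cL$. The rest of $Q$ is a union of squares
with $|\ext f_\theta(\xi)|\le G(\xi)$. Therefore
$$
|\ext f(\xi)|\le4N\max_{L\in\cL}|\ext f_L(\xi)|+K^2G(\xi).
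$$
Taking norms in $L^r(X_R)$ and using \eqref{narrow} and \eqref{broad}, we obtain
the second inequality in \eqref{two}. \qed

\subsection{Completion of the proof of Theorem \ref{mainresult}}
The case $r=\infty$ is trivial, so let $r<\infty$. Assume first that
$2\le q\le r$, and choose $N$ as in Theorem \ref{uniform}. Write
$I=[y_0,y_0+b]$, and take $c=0$ and $x_0=-a/2$. If $a$ is large enough, then
$h_T\in\cH$ by \eqref{hT}, and $\Om\subset T(Q)$ up to a null set. The claim now
follows from Theorem \ref{uniform} and \eqref{scaling} with $R=\infty$.

The case $q=r$ is included here, since $r>3$, and it implies the case $q>r$ by
H\"older's inequality. Finally, if $1<q<2$, put $t:=2/q'\in(0,1)$. Then $tr>4$, so
$\ext$ maps $L^2(\Om)$ boundedly to $L^{tr}(\R^3)$ by the first case. The
Riesz--Thorin theorem, applied with weight $t$ to this bound and weight $1-t$ to
the trivial $L^1\to L^\infty$ bound, gives the $L^q\to L^r$ estimate. \qed

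\end{document}
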